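\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A short proof of the tight bound on gaps in the cycle spectrum of 3-connected planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cui and Lo proved that, for $k\ge 3$, a 3-connected planar graph of circumference at least $k$ contains a cycle with length in $[k,2k+3]$, and one with length in $[4,10]$ if $k=4$. This settled a conjecture of Merker. We give a short proof. Among the cycles of length less than $k$ we take those enclosing a maximal region. Two of them meet in at most one vertex, and the bound $2k+3$ then follows from the edge bounds $3n-6$ and $2n-4$ for planar and bipartite planar graphs. We also recover the sharper bounds for cubic graphs when $k=5,7,9$, and verify that all the bounds are attained.
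\end{abstract}

\section{Introduction}

The lengths of the cycles of a graph form its \emph{cycle spectrum}, and the largest of them is its \emph{circumference}. For $k\ge3$, let $f(k)$ be the least integer such that the cycle spectrum of each 3-connected planar graph of circumference at least $k$ meets $[k,f(k)]$. Let $f_3(k)$ be the corresponding number for 3-connected cubic planar graphs, so that $f_3(k)\le f(k)$.

Merker~\cite{Merker} proved $f_3(k)\le 2k+9$. He conjectured that $f_3(k)\le 2k+2$, and that $f(k)-2k$ is bounded above. Zamfirescu~\cite{Zamfirescu} refuted the first conjecture for all even $k\ge6$. Cui and Lo~\cite{CuiLo} proved the second, and determined both functions. Apart from $f(3)=f_3(3)=5$, which follows from Euler's formula and the dodecahedron, the values are
\begin{equation}\label{eq:values}
f(k)=\begin{cases}10&\text{if }k=4,\\ 2k+3&\text{if }k\ge5,\end{cases}
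\qquad\quad
f_3(k)=\begin{cases}\frac{5(k-1)}2&\text{if }k\in\{5,7,9\},\\ f(k)&\text{otherwise.}\end{cases}
\end{equation}

Their main theorem is the upper bound on $f(k)$ (Theorem~\ref{thm:main} below). Its proof in~\cite{CuiLo}, the only one we know of, refines Merker's method and passes through three auxiliary graphs. Adjacent short faces are merged repeatedly to obtain a subgraph with five prescribed properties. Vertices are then split until the graph is subcubic, and vertices of degree two are suppressed. A further argument from~\cite{Merker} shows that the result is simple, after which face lengths are compared across the reductions.

Our proof leaves the graph unchanged. We retain three ideas of~\cite{Merker,CuiLo}: finding a long face by means of an innermost long cycle, grouping short faces into regions with short boundary, and averaging over long faces. The difference is that the regions come from one extremal choice, and that we count regions and faces instead of vertices. This removes the iteration, the splitting, the suppression and the proof of simplicity, and vertex degrees play no part in the bound $2k+3$.

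The whole proof consists of Lemma~\ref{lem:main} and Theorem~\ref{thm:main} in Section~\ref{sec:upper}. The remainder of the paper is included only so that all of~\eqref{eq:values} is proved here. Theorem~\ref{thm:cubic} treats cubic graphs for $k=5,7,9$, and Section~\ref{sec:lower} checks the known constructions in a uniform way.

\section{Upper bound results}\label{sec:upper}

Besides Euler's formula, we use the following textbook facts (see~\cite{Diestel}).
\begin{itemize}[nosep]
\item Each face of a 2-connected plane graph is bounded by a cycle.
\item Two faces of a 3-connected plane graph share at most one edge.
\item If $D$ is a cycle of a 3-connected graph and $w$ is a vertex not on $D$, then there is a \emph{fan} from $w$ to $D$: three paths from $w$ to $D$, disjoint except for $w$, each meeting $D$ only in its end.
\item A simple planar graph on $n\ge3$ vertices has at most $3n-6$ edges, and at most $2n-4$ if it is bipartite.
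\end{itemize}

\medskip
We write $|C|$ for the length of a cycle or face $C$. As in~\cite{CuiLo}, we call $C$ \emph{short} if $|C|<k$ and \emph{long} if $|C|\ge k$. The \emph{disc} of a cycle in a plane graph is the cycle together with its interior.

\begin{lemma}\label{lem:main}
Let $k\ge3$, and let $G$ be a $3$-connected planar graph that has a long cycle, but no cycle with length in $[k,2k-2]$. Then $G$ has a plane drawing whose outer face is long. In such a drawing, let $X$ be the set of short cycles whose discs are inclusion-maximal among the discs of short cycles, and let $Y$ be the set of faces lying in none of these discs. Then
\begin{enumerate}[label=\textup{\textbf{(\Alph*)}},nosep]
\item the discs of two distinct cycles in $X$ have at most one point in common;
\item all faces in $Y$ are long;
\item each cycle in $X$ shares edges with at least three faces in $Y$.
\end{enumerate}
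\end{lemma}

\begin{proof}
By hypothesis, \emph{a cycle contained in the union of two short cycles is short}, since it has at most $2k-2$ edges.

Draw $G$ in the plane, and take a long cycle $C$ with the fewest faces inside. If there is more than one, then a chord, or two paths of a fan, cuts the disc of $C$ into two smaller discs. Their boundary cycles are short and their union contains $C$, which is impossible. So $C$ bounds a face, and we redraw $G$ with this as the outer face.

(A) Suppose that $D,D'\in X$ share two vertices. Then $D\cup D'$ is 2-connected, so its outer face is bounded by a cycle. This cycle is short and its disc contains the discs of $D$ and $D'$, so maximality gives $D=D'$. Hence distinct cycles in $X$ meet in at most one point. Their discs are not nested, so they too meet in at most that point.

(B) The outer face is long, and each short inner face lies in a maximal disc.

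(C) Let $D\in X$. By (A), each edge of $D$ has a face of $Y$ on its outer side. The outer cycle of $G$ is longer than $D$, so it has a vertex $w$ outside the disc of $D$. A fan from $w$ to $D$ divides the exterior of $D$ into three regions. Each region has an edge of $D$ on its boundary, and so contains a face of $Y$ sharing an edge with $D$.
\end{proof}

\begin{theorem}[Cui and Lo~\cite{CuiLo}]\label{thm:main}
Let $k\ge3$, and let $G$ be a $3$-connected planar graph of circumference at least $k$. Then some cycle of $G$ has length in $[k,2k+3]$. If $k=4$, then some cycle of $G$ has length in $[4,10]$.
\end{theorem}

\begin{proof}
We may assume that no cycle has length in $[k,2k-2]$. Take $X$ and $Y$ from Lemma~\ref{lem:main}, and put $x=|X|$ and $y=|Y|$. We have $y\ge3$, by (C) if $X\ne\emptyset$, and because $Y$ contains all faces otherwise.

Place a node in each face of $Y$ and in the disc of each cycle of $X$, and join two nodes once if their regions share an edge of $G$. By (A), this gives a simple planar graph. Let $e$ be the number of edges of $G$ lying between two faces of $Y$. Two faces share at most one edge, so the subgraph on $Y$ has exactly $e$ edges. By (C), the bipartite subgraph between $X$ and $Y$ has at least $3x$ edges, so $3x\le 2(x+y)-4$. Therefore
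\[
e\le 3y-6\qquad\text{and}\qquad x\le 2y-4 .
\]
An edge on a face of $Y$ either lies between two faces of $Y$ or belongs to a cycle of $X$. Hence
\[
\sum_{F\in Y}|F|=2e+\sum_{D\in X}|D|\le 2(3y-6)+(k-1)(2y-4)=(2k+4)(y-2).
\]
So some $F\in Y$ has $|F|\le 2k+3$, and $|F|\ge k$ by (B). This proves the first assertion.

The second is a standard discharging argument. (It also follows from Kotzig's theorem~\cite{Kotzig}, which we do not use.) Suppose that no cycle has length in $[4,10]$. Then each face is a triangle or has length at least $11$, and no two triangular faces share an edge. Give charge $2\deg(v)-6$ to each vertex $v$ and $|F|-6$ to each face $F$. The total is $-12$. Call an edge \emph{red} if it lies on a triangular face. Each long face pays $1$ across each of its red edges, and receives $1$ from each vertex at which both of its edges are red.

Triangles end with charge $0$. A vertex of degree $3$ pays nothing, as its other two faces would be triangles sharing an edge. A vertex of degree $d\ge4$ never pays two consecutive faces, so it pays at most $d/2\le 2d-6$. The net loss of a long face $F$ is the number of its red edges that are followed clockwise by a non-red edge. This is at most $\lfloor |F|/2\rfloor\le |F|-6$. So no final charge is negative, a contradiction.
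\end{proof}

We turn to the three exceptional values for cubic graphs. The claim in the next proof, and the idea behind it, come from~\cite{CuiLo}. The discharging used there is replaced by the choice of a vertex of degree at most five.

\begin{theorem}[Cui and Lo~\cite{CuiLo}]\label{thm:cubic}
If $k\in\{5,7,9\}$ and $G$ is a $3$-connected cubic planar graph of circumference at least $k$, then some cycle of $G$ has length in $[k,\frac{5(k-1)}2]$.
\end{theorem}

\begin{proof}
Suppose not. Call a cycle \emph{lined} if each of its edges has a short face on its inner side. The boundary of a short inner face is lined, and so is the outer cycle of the union of two lined cycles sharing two vertices. Hence Lemma~\ref{lem:main} holds, with the same proof, when $X$ is defined using only lined short cycles. Take this $X$ and the corresponding $Y$. As $G$ is cubic, the cycles in $X$ are disjoint by (A).

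We claim that a maximal path $P$ common to $D\in X$ and the boundary of $F\in Y$ has length $m\le\frac{k-3}2$. Suppose that $m\ge\frac{k-1}2$. Call a vertex of $D$ \emph{inward} if its third edge lies inside $D$. The internal vertices $w_1,\dots,w_{m-1}$ of $P$ are inward. Let $r$ be the number of other inward vertices. By (C), at least three vertices of $D$ are not inward. So
\[
m+r+2\le |D|\le k-1\le 2m,
\]
and in particular $r\le m-2$.

The inward vertices cut $D$ into $m-1+r$ arcs, each lying on a single face inside $D$. No face shares two edges with $F$, so the $m$ edges of $P$ lie on distinct faces inside $D$, and hence on distinct arcs. Exactly $r-1$ arcs remain, so $r\ge1$. Let $F_i$ be the face inside $D$ at the edge $w_iw_{i+1}$, for $1\le i\le m-2$. Since $m-2>r-1$, some $F_i$ contains none of the remaining arcs, and thus meets $D$ only in $w_iw_{i+1}$. Both $D$ and $F_i$ are short, so their symmetric difference is a short cycle. Therefore
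\[
k-1\ge |D|+|F_i|-2\ge m+r+3\ge\tfrac{k+7}2 .
\]
This forces $k=9$, $m=4$, $r=1$ and $|F_i|=3$. As $r=1$, the same reasoning shows that both $F_1$ and $F_2$ are triangles. Then $w_1,w_2,w_3$ have a common neighbor and $\{w_1,w_3\}$ is a 2-cut. This contradiction proves the claim.

The subgraph of the dual induced by $Y$ is simple and planar, so some $F\in Y$ shares at most five edges with other faces of $Y$. It shares at least one, since otherwise its boundary would be a cycle of $X$. The rest of its boundary consists of at most five paths, each trivial or lying on one cycle of $X$. Thus $k\le|F|\le 5+5\cdot\frac{k-3}2=\frac{5(k-1)}2$, a contradiction.
\end{proof}

\section{Lower bound results}\label{sec:lower}

The constructions below follow~\cite{Merker,Zamfirescu,CuiLo}. We only describe them by common parameters, so that one calculation covers all cases.

A \emph{fragment} is a graph with three \emph{terminals} $a,b,c$ that becomes 3-connected and planar when a new vertex is joined to the terminals. It is \emph{cubic} if the resulting graph is cubic. Substituting a fragment for a vertex of degree three preserves planarity and 3-connectivity. For given $k$, a fragment has \emph{type $s$} if all its cycles are short and
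\[
\dist(b,c)\ge s,\qquad \dist(a,b)\ge\left\lfloor\tfrac{k-1-s}2\right\rfloor,\qquad \dist(a,c)\ge\left\lceil\tfrac{k-1-s}2\right\rceil .
\]
To \emph{extend} a terminal of degree two, replace it by a triangle, whose vertex of degree two becomes the new terminal. The circumference grows by at most two, the distances from this terminal to the other two grow by one, and the third distance does not decrease. In particular, extending $a$ turns type $s$ for $k$ into type $s$ for $k+2$. We start from the following fragments.
\begin{itemize}
\item The triangle has type 1 for $k=4$. Extending $c$ gives type 2 for $k=6$.
\item The cube minus a vertex is bipartite with seven vertices, and has type 2 for $k=7$. Extending $c$ gives type 3 for $k=9$, and then extending $b$ gives type 4 for $k=11$.
\item In $K_4$ minus an edge, take as terminals both vertices of degree two and one vertex $v$ of degree three. For $k=5$, this has type 1 if $b=v$, and type 2 if $a=v$.
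\end{itemize}
Hence types 1 and 2 exist for all $k\ge5$, and can be taken cubic for even $k$. For odd $k$, cubic fragments of types $2,3,4$ exist when $k\ge7,9,11$, respectively.

Let $N=2k+3$ and $R\ge2$. Draw concentric cycles $Z_0,\dots,Z_R$, where $Z_0$ and $Z_R$ have length $N$ and the others have length $2N$. For $1\le i\le R$, join $Z_{i-1}$ to $Z_i$ by $N$ disjoint non-crossing edges, the \emph{rungs of layer $i$}, so that the two layers meeting an intermediate cycle alternate along it. This gives a 3-connected cubic plane graph $T$. For each rung of layer $i$, substitute a fragment of type $\alpha_i$ for its end on $Z_{i-1}$, and one of type $\beta_i$ for its end on $Z_i$. Attach the rung at $a$, and let $b$ face clockwise. Call the resulting graph $G$. The types are as follows, and $L$ is defined below.
\[
\begin{array}{l|l|c|l}
k&(\alpha_1,\beta_1),\dots,(\alpha_R,\beta_R)&L&G\text{ is cubic}\\ \hline
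k\ge5&(1,1),(2,1),(1,2),(1,1)&2k+3&\text{for even }k\\
\text{odd }k\ge11&(2,2),(4,2),(3,2),(2,3),(2,4),(2,2)&2k+3&\text{yes}\\
k=9&(2,2),(3,2),(2,3),(2,2)&20&\text{yes}\\
k=7&(2,2),(2,2)&15&\text{yes}\\
k=4&(1,1),(1,1)&10&\text{yes}
\end{array}
\]

Let $C$ be a long cycle of $G$; one exists since $N\ge k$. It is not contained in a fragment, and only three edges leave each fragment, so $C$ contracts to a cycle of $T$. It uses an even number of rungs in each layer.

If $C$ uses no rung, then $|C|\ge N=2k+3$. If it uses at least four, then it enters or leaves at least eight fragments at $a$. So $|C|\ge 8+8\lfloor\frac{k-1-s}2\rfloor$, where $s$ is the largest type used, and this is at least $2k+3$ in each row of the table.

Otherwise $C$ uses exactly two rungs, both in some layer $i$. Put $\beta_0=\alpha_{R+1}=-1$. The part of $C$ along $Z_{i-1}$ has at least $k-1-\alpha_i$ edges in its two end fragments together. Between them it has at least $\beta_{i-1}+2$ edges, since for $i>1$ it crosses a fragment of type $\beta_{i-1}$ between $b$ and $c$. Likewise, the part along $Z_i$ has at least $(k-1-\beta_i)+(\alpha_{i+1}+2)$ edges. Adding the two rungs, we get
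\[
|C|\ge 2k+4+\beta_{i-1}-\alpha_i-\beta_i+\alpha_{i+1}.
\]
The entry $L$ in the table is the minimum of the right-hand side over $i$.

Thus no cycle of $G$ has length in $[k,L-1]$. The graph for $k=4$ also shows that $f_3(5)\ge10$. Together with Theorems~\ref{thm:main} and~\ref{thm:cubic}, this proves~\eqref{eq:values}.

\end{document}
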